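# Divergence of damped multi-block ADMM for every essentially cyclic update order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The alternating direction method of multipliers (ADMM) converges on convex problems with two blocks of variables, and it does so linearly when the problem is sufficiently regular. With three blocks, the cyclic version can diverge. The simplest remedies keep the subproblems and change the schedule: one damps the multiplier step and shuffles the blocks, sweeps back and forth, or selects blocks adaptively.

In this paper, we show that no order with bounded waiting times makes the damped method convergent. Fix an integer $K$, a penalty, and any sufficiently small dual stepsize. We construct one finite-dimensional problem, with strongly convex and Lipschitz differentiable objectives, on which ADMM diverges exponentially under *every* order that updates each block at least once in $K$ steps. The order may be deterministic, random, or adaptive. For symmetric Gauss–Seidel and randomly permuted sweeps, the construction gives divergence for every dual stepsize in $(0,1]$.

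## 1 Introduction

ADMM [5, 7] solves the linearly constrained problem

$$\operatorname*{minimize}_{u_1,\dots,u_n}\ \sum_{i=1}^n f_i(u_i)\qquad\text{subject to}\quad Au:=\sum_{i=1}^nA_iu_i=b \tag{1.1}$$

by minimizing the augmented Lagrangian over one block at a time. For $n=2$, it converges for every penalty. Davis and Yin [3] showed that its rate then improves with the regularity of the problem, and becomes linear under strong convexity, Lipschitz differentiability, and a rank condition.

For $n=3$, Chen, He, Ye, and Yuan [1] showed that the cyclic order can diverge. Sun, Luo, and Ye [16] asked whether a minimal modification restores convergence. If the subproblems are to stay as they are, then the natural things to modify are the order of the blocks and the dual stepsize.

### 1.1 Goals, challenges, and approaches

This work treats all *essentially cyclic* orders at once. These are the orders in which the time between updates of each block is bounded. Table 1 summarizes the results.

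| Order | Earlier results | This paper |
|---|---|---|
| Cyclic | can diverge [1] | covered by Theorem 1.2 |
| Symmetric Gauss–Seidel | converges if the repeated blocks are quadratic [13, 15] | can diverge for every $\tau\le1$ |
| Random permutations | converges in expectation on linear systems and some quadratic programs [2, 16] | can diverge almost surely for every $\tau\le 1$ |
| Any essentially cyclic rule, possibly adaptive | none that we know of | one problem defeats all rules, for each $\tau\le\tau_0$ |
| Independent uniform sampling, $\tau=1/n$ | ergodic $O(1/k)$ rate [6] | not essentially cyclic |

*Table 1: Multi-block ADMM with $n\ge3$ blocks and dual stepsize $\tau$.*

A linear counterexample for one periodic order can be checked by computing an eigenvalue. This is impossible when the order is unknown. Worse, a rule that observes the iterates can time its choices to damp an unstable mode.

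We remove this freedom by running two copies of a slow primal-dual oscillation and tracking the area that they span. Speeding up or slowing down the oscillation preserves that area. We then build finitely many problems, each of which converts one statistic of the order into growth of the area. Three cases cover every order.

1. The order often turns back. Bounded waiting times then make it partly predictable, and a nonquadratic objective can exploit the prediction.
2. The order rarely turns back, but it reverses direction on an intermediate time scale. A weakly curved variable detects the reversals.
3. The order keeps its direction for a long time. A quadratic problem is then unstable, whichever direction is used.

The direct sum of these problems is the counterexample.

### 1.2 Notation

Norms are Euclidean or Frobenius, and $\|\cdot\|_\infty$ is the supremum of the norms along a sequence. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $K$. Subscripts indicate further dependence.

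Only blocks $1,2,3$ will be active, and we add their indices modulo $3$. Given an order $(i_k)_{k\ge0}$, delete the entries larger than $3$ and merge consecutive equal entries. The result is the *reduced order* $(j_t)_{t\ge0}$. The steps merged into $j_t$ form the $t$th *visit*. Put

$$e_t:=j_{t+1}-j_t\in\{1,-1\}.$$

There is a *backtrack* at $t$ if $e_t\ne e_{t-1}$. Let $T_N$ be the number of visits that begin in the first $N$ steps, and let $B_N$ be the number of backtracks among them.

### 1.3 Assumptions

Our counterexamples satisfy the following strong conditions.

**Assumption 1 (Regularity).** All spaces are finite dimensional. Each $f_i$ is strongly convex and has a Lipschitz gradient. Each $A_i$ is injective, and $A$ is surjective.

Under Assumption 1, the subproblems have unique solutions, and (1.1) has a unique primal-dual solution $(u^*,\lambda^*)$.

### 1.4 The multi-block ADMM algorithm and the main theorem

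For a penalty $\gamma>0$, let

$$\mathcal L_\gamma(u;\lambda):=\sum_if_i(u_i)-\langle\lambda,Au-b\rangle+\frac\gamma2\|Au-b\|^2.$$

**Algorithm 1 (Multi-block ADMM).** For $k=0,1,\dots$:

1. Obtain $u^{k+1}$ by minimizing $\mathcal L_\gamma(\cdot\,;\lambda^k)$ over block $i_k$, with the other blocks fixed at $u^k$.
2. Set $\lambda^{k+1}=\lambda^k-\tau_k\gamma(Au^{k+1}-b)$.

**Definition 1.1 (Schedules).** A sequence $(i_k,\tau_k)_{k\ge0}$ is a *$(K,\tau)$-schedule* if $0\le\tau_k\le\tau$ for all $k$, and if any $K$ consecutive steps update every block and have dual stepsizes summing to at least $\tau$.

Suppose, for example, that each iteration is a sweep of at most $L$ updates that includes every block and ends with a dual step $\tau$. This is a $(2L,\tau)$-schedule, however the sweeps are chosen. Every $(K,\tau)$-schedule satisfies $\lfloor N/K\rfloor\le T_N\le N$.

**Theorem 1.2 (Divergence for every schedule).** *Let $K\ge n\ge3$. There is $\tau_0>0$, depending only on $K$, with the following property. For every $\tau\in(0,\tau_0]$ and $\gamma>0$, there are a problem satisfying Assumption 1, an initial point, and constants $c,N_0>0$ such that*

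$$\|(u^N,\lambda^N)-(u^*,\lambda^*)\|\ge e^{cN}$$

*for every $(K,\tau)$-schedule and every $N\ge N_0$.*

The bound holds for each schedule separately. It therefore applies to every run of a random or adaptive rule, including a rule that knows the problem and its solution.

### 1.5 Practical implications: a comparison with known remedies

The cyclic method converges under an error bound if the dual stepsize is small enough [11]. It also converges under strong convexity if the penalty is small enough [8]. Both thresholds depend on the problem. Theorem 1.2 shows that reordering the blocks, or adding a fixed number of inner sweeps, cannot produce a dual stepsize threshold that is independent of the problem.

Independent sampling [6] escapes the theorem because it occasionally neglects a block for an arbitrarily long time. Correction steps [10] and proximal Jacobi updates [4] escape it by changing the iteration.

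The negative results that we know concern prescribed orders. Besides [1], Xu and Wang [18] give a cyclic counterexample with $A_3=I$. Wang, Yin, and Zeng [17, Section 4.2] give examples in which a particular alternation of orders fails. Ryu's impossibility theorem [14] concerns a different class, namely fixed splittings that use each resolvent once and do not enlarge the space.

## 2 A family of three-block problems

In this section, we define the problems and bound the growth of the area on each of them. We take $\gamma=1$, since multiplying the objective and the multiplier by $\gamma$ gives the general case. Each block $i>3$ is a scalar with objective $u_i^2/2$ and its own constraint $u_i=0$. These variables and their multipliers start at zero and stay there.

### 2.1 The problems

Define column vectors and coordinates

$$\xi_i:=\begin{pmatrix}\cos(2\pi i/3)\\ \sin(2\pi i/3)\end{pmatrix},\qquad \zeta_i:=\xi_{i+1}-\xi_{i-1},\qquad s_i(w):=\tfrac13\zeta_i^\top w .$$

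Then $\xi_i\perp\zeta_i$ and $\|\zeta_i\|^2=3$. The lines $\xi_i^\top w=-1$ are the sides of an equilateral triangle, and $s_i$ is a coordinate along side $i$.

The parameters of a problem are a block $\ell\in\{1,2,3\}$, a function $\psi\in C_c^\infty(\mathbb R)$, and numbers $h,\eta,\varepsilon>0$ and $a\ge0$. All variables are *row* vectors in $\mathbb R^2$. Block $i$ contains $x_i$, and block $\ell$ also contains $z$ and $q$. Put $x:=x_1+x_2+x_3$. The problem is

$$\begin{aligned}
\text{minimize}\quad&\frac{\varepsilon^2}{2}\Big(\sum_{i=1}^3\|x_i\|^2+\|q\|^2\Big)+\frac{3\varepsilon^2}{h}\Big(\frac12\|z\|^2+aG(x_\ell,z,q)\Big)\\
\text{subject to}\quad&\sum_{i=1}^3\xi_ix_i+\frac\varepsilon h\zeta_\ell z=0,\qquad \varepsilon x+\varepsilon^2q=0 .
\end{aligned}\tag{2.1}$$

The first constraint is an equation between $2\times2$ matrices. The function $G$ is

$$G(v,z,q):=\chi\Big(\frac{\|q\|^2}{\|v\|^2+\|z\|^2+\|q\|^2}\Big)\,\psi\Big(\frac{\langle z,q\rangle}{\|q\|^2}\Big)\,\langle z,v\rangle,$$

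with $G=0$ when $q=0$. Here $\chi$ is smooth, takes values in $[0,1]$, vanishes on $[0,\eta^2]$, and equals $1$ on $[4\eta^2,\infty)$.

The function $G$ is homogeneous of degree two and smooth away from the origin, so its gradient is Lipschitz. Thus, for small $a$, Problem (2.1) satisfies Assumption 1, and its primal-dual solution is zero.

Write the residual of the first constraint as $\varepsilon\rho$ and its multiplier as $\varepsilon\mu$, and set $w:=\mu-\rho$. Let $y$ be the multiplier of the second constraint. Let $X_k$ be the $2\times2$ matrix with rows $x$ and $y$ after $k$ steps. We start from

$$x_1=x_2=x_3=(1/3,0),\qquad y=(0,1),\qquad z=q=0,\qquad\mu=0 .$$

Thus $X_0=I$ and $w=0$. Since $\|X_N\|^2\ge2\det X_N$, it suffices to make the area $\det X_N$ grow exponentially.

### 2.2 The fast system

When $\varepsilon$ is small, $X_k$ moves slowly and the other variables follow a linear recursion. We call it the *fast system*. Its state $(w,\mu,z)\in\mathbb R^2\times\mathbb R^2\times\mathbb R$ starts at zero. Its inputs are scalars $c_k,g_k$ and vectors $p_k=(p_k^w,p_k^\mu,p_k^z)$. Step $k$ consists of four operations.

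- **(F1)** If $i=i_k\le3$, set $d_k:=\xi_i^\top w+c_k$ and subtract $d_k\xi_i$ from $w$. Otherwise set $d_k:=0$.
- **(F2)** If $i_k=\ell$, replace $z$ by $z^+:=\big(z+h(s_\ell(w)-g_k)\big)/(1+h)$ and subtract $\zeta_\ell(z^+-z)/h$ from $w$.
- **(F3)** Add $\tau_k(w-\mu)$ to both $w$ and $\mu$.
- **(F4)** Add $p_k$ to the state.

The following properties characterize (F2):

$$z+hs_\ell(w)\ \text{ is unchanged},\qquad s_\ell(w)=z+g_k\ \text{ afterwards}.\tag{2.2}$$

Operation (F1) projects $w$ onto a side of a triangle.

**Lemma 2.1 (Transitions).** *Let $w=-c\xi_i+\sigma\zeta_i$ and $j=i+e$, where $e=\pm1$. Applying (F1) at block $j$ with input $c$ gives*

$$d=\tfrac32(c+e\sigma),\qquad w=-c\xi_j+\tfrac12(ec-\sigma)\zeta_j .$$

*Proof.* Use $\xi_i^\top\xi_j=-\frac12$, $\zeta_i^\top\xi_j=\frac32e=-\zeta_j^\top\xi_i$, and $\zeta_i^\top\zeta_j=-\frac32$. ∎

The next bound is uniform in $h$. Its proof is in Appendix A. Suprema include the values taken between the four operations.

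**Lemma 2.2 (Uniform bound).** *There is $\tau_1\in(0,1]$, depending only on $K$, such that the following holds for all $h>0$ and all $(K,\tau)$-schedules with $\tau\le\tau_1$. Put*

$$J:=\|c\|_\infty+\|g\|_\infty+\|p^w\|_\infty+\|p^\mu\|_\infty+(1+1/h)\|p^z\|_\infty.$$

*Then*

$$\|w\|_\infty+\|z\|_\infty+\|d\|_\infty\le CJ,\qquad\|\mu\|_\infty\le\|w\|_\infty+C\|p^\mu\|_\infty/\tau.$$

We call the fast system *stable* on a class of schedules if the supremum of the state is at most a fixed multiple of the supremum of the inputs, uniformly over the class.

Stability implies that the response $Y_k$ to an input at a single step $k_0$ decays geometrically. Indeed, for $\omega>1$, the sequence $Y'_k=\omega^{k-k_0}Y_k$ solves the same system with the additional input $p_k=(1-1/\omega)Y'_{k+1}$. It is therefore bounded when $\omega$ is close to $1$. In particular, $\sum_{k<N}|d_k|$ is at most a fixed multiple of the sum of the norms of the first $N$ inputs.

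The *reference solution* has input $c_k\equiv1$, with all other inputs zero. We mark it by $\circ$, and $z_k^\circ$ denotes its value at the end of step $k$. We use three statistics of a schedule. Each is the sum $\sum_{k<N}d_k$ for a different input:

| Statistic | Only nonzero input |
|---|---|
| $\Gamma_N(h)$ | $c_k=1$ |
| $R_N(\ell,h,\psi)$ | $g_k=\psi(z_k^\circ)$ |
| $H_N(h)$ | $p_k^z=\tau_kz_k^\circ$ |

For $\Gamma_N$ and $H_N$, we fix $\ell=3$. Note that $R_N$ is linear in $\psi$.

### 2.3 Fundamental inequalities

The next two propositions convert these statistics into growth of the area. They are proved in Appendix B with the classical Riccati decoupling of slow and fast variables [12].

**Proposition 2.3 (First fundamental inequality).** *Fix $\ell,h,\psi$ and $\theta>0$. Suppose that the fast system is stable on a class of $(K,\tau)$-schedules, where $\tau\le1$. Then there are $\eta,a,\varepsilon,C'>0$ such that (2.1) satisfies Assumption 1 and, for all schedules in the class and all $N$,*

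$$\log\det X_N\ge\frac{a\varepsilon}{3}\big(R_N(\ell,h,\psi)-\theta N\big)-C'.$$

**Proposition 2.4 (Second fundamental inequality).** *There is $C_1>0$, depending only on $K$, with the following property. Let $\tau\le\tau_1$, $h\le1$, $\ell=3$, and $a=0$. If $\varepsilon$ is small enough, then for all $(K,\tau)$-schedules and all $N$,*

$$\log\det X_N\ge\varepsilon^2\big(H_N(h)-C_1N\big).$$

## 3 Orders with frequent backtracks

In this section, we show that frequent backtracks make one of finitely many statistics $R_N$ large.

Let $\Omega$ be the compact set of two-sided sequences $(j_t)$ in $\{1,2,3\}$ that have no equal neighbors and contain all three blocks in any $2K$ consecutive terms. We regard a reduced order as an element of $\Omega$ by setting $j_{-t}=j_t$. On $\Omega$, define

$$\sigma_t:=-\sum_{r\ge1}(-\tfrac12)^re_{t-r},\qquad\pi_t:=\sum_{r\ge0}(-\tfrac12)^re_{t+r}.$$

The signs $e_t$ cannot alternate forever in either direction. Hence

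$$\sigma_{t+1}=\tfrac12(e_t-\sigma_t),\qquad\pi_t=e_t-\tfrac12\pi_{t+1},\qquad|\sigma_t|<1,\qquad|\pi_t|<2.\tag{3.1}$$

Let $t^+$ be the first time after $t$ with $j_{t^+}=j_t$, and put

$$F_{\ell,\psi}(t):=\mathbf 1_{\{j_t=\ell\}}\,\psi(\sigma_t)\,(\pi_t-\pi_{t^+}).$$

This is a continuous function on $\Omega$. It is the profit from a bet that depends on the past and is settled by the future.

**Lemma 3.1 (Response for large $h$).** *For $h\ge1$, sufficiently small $\tau$, and every $(K,\tau)$-schedule,*

$$R_N(\ell,h,\psi)=\frac{3}{2h}\Big[\sum_{t<T_N}F_{\ell,\psi}(t)+O_\psi\big((\tau+1/h)N+1\big)\Big].$$

*Proof.* Call the system without (F2) and (F3) the *line system*. By Lemma 2.1, it contracts $w$ by a factor of at least $2$ in every $K$ steps. We regard (F2) and (F3) as inputs to it.

For the reference solution, these inputs are $O(1/h+\tau)$ by Lemma 2.2. Lemma 2.1, (2.2), and (3.1) then give

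$$z_k^\circ=\sigma_t+O(\tau+1/h+2^{-t})$$

whenever step $k$ belongs to visit $t$ and $j_t=\ell$.

Now consider the solution that defines $R_N$. Lemma 2.2 gives $z=O_\psi(1)$. The line system then gives $\|w\|_\infty\le O_\psi(1/h)+C\tau\|w\|_\infty$. Thus $w=O_\psi(1/h)$, and (F3) contributes inputs of size $O_\psi(\tau/h)$. By (2.2), after each update in such a visit,

$$z=-\psi(\sigma_t)+O_\psi(\tau+1/h+2^{-t}).$$

Up to these errors, (F2) therefore adds $h^{-1}\big(\psi(\sigma_{t^+})-\psi(\sigma_t)\big)\zeta_\ell$ to $w$ during visit $t^+$.

By Lemma 2.1 with $c=0$, adding $\zeta_\ell$ during visit $t$ contributes $\frac32\pi_t$ to the sum of all later $d_k$. Any other input contributes at most $C$ times its norm. Summation by parts gives the formula. ∎

The next lemma is the heart of the argument. Its proof is in the spirit of the correspondence between absence of arbitrage and martingale measures [9].

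**Lemma 3.2 (Predictability).** *For every $\delta>0$, there are finitely many pairs $(\ell,\psi)$ and constants $\theta,T_0>0$ with the following property. If $T\ge T_0$ and a sequence in $\Omega$ has at least $\delta T$ backtracks in $0\le t<T$, then $\sum_{t<T}F_{\ell,\psi}(t)\ge\theta T$ for one of the pairs.*

*Proof.* Suppose not. Choose a countable family of functions $\psi$ that is closed under negation and dense in $C[-1,1]$. There are then arbitrarily long segments with backtrack frequency at least $\delta$ on which the averages of all the $F_{\ell,\psi}$ tend to zero. A weak limit of their empirical measures is a shift-invariant probability measure on $\Omega$ such that

$$\mathbb P(e_0\ne e_{-1})\ge\delta,\qquad\mathbb E F_{\ell,\psi}(0)=0\quad\text{for all }\ell\text{ and all continuous }\psi.\tag{3.2}$$

Let $\mathcal F_t$ be generated by $(j_s)_{s\le t}$. By (3.1), we have $e_{t-1}=\operatorname{sign}\sigma_t$ and $\sigma_{t-1}=e_{t-1}-2\sigma_t$. Thus $j_t$ and $\sigma_t$ generate $\mathcal F_t$, and (3.2) gives

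$$\mathbb E[\pi_t-\pi_{t^+}\mid\mathcal F_t]=0.$$

Put $M_t:=\mathbb E[\pi_t\mid\mathcal F_t]$. Since $t^+$ is a bounded stopping time, $\mathbb E[M_{t^+}\mid\mathcal F_t]=M_t$. The first-return map preserves the measure on $\{j_0=\ell\}$, so $M_{0^+}$ and $M_0$ have the same second moment on this event. Consequently, $M_{t^+}=M_t$ almost surely.

It follows that $M_t=m_{j_t}$ for random variables $m_1,m_2,m_3\in(-2,2)$. Each $m_i$ is $\mathcal F_t$-measurable for every $t$, because block $i$ has been visited before time $t$.

Let $P:=\mathbb P(e_t=1\mid\mathcal F_t)$. On $\{j_t=i\}$, conditioning the recursion for $\pi_t$ gives

$$m_i=P\big(1-\tfrac12m_{i+1}\big)+(1-P)\big(-1-\tfrac12m_{i-1}\big).$$

The coefficient of $P$ is $2-\frac12(m_{i+1}-m_{i-1})$, which is positive. Hence $P$ is a function of $i$ and $m=(m_1,m_2,m_3)$ alone. Given $m$, the order is therefore a time-homogeneous Markov chain.

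By (3.2), some pattern $i,j,i$ has positive probability. With positive probability, then, $j_0=i$ and both transitions $i\to j$ and $j\to i$ are possible given $m$. On that event, the order alternates between $i$ and $j$ for $2K$ steps with positive conditional probability. This contradicts the definition of $\Omega$. ∎

**Proposition 3.3 (Frequent backtracks).** *For every $\delta>0$, there are finitely many pairs $(\ell,\psi)$ and positive constants $\bar h,\bar\theta,\tau_2,N_1$, depending only on $K$ and $\delta$, with the following property. If $\tau\le\tau_2$, $N\ge N_1$, and a $(K,\tau)$-schedule has $B_N\ge\delta N$, then $R_N(\ell,\bar h,\psi)\ge\bar\theta N$ for one of the pairs.*

*Proof.* Apply Lemma 3.2 with $T=T_N\ge\lfloor N/K\rfloor$. In Lemma 3.1, take $\bar h$ and $N_1$ so large, and $\tau_2$ so small, that the error is at most $\theta N/(2K)$ for each of the finitely many pairs. ∎

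## 4 Orders with rare backtracks

In this section, $\ell=3$ and $\tau\le\tau_1$. Let $\psi_0\in C_c^\infty(\mathbb R)$ equal the identity on an interval that contains all values of $z^\circ$. By Lemma 2.2, this interval can be chosen independently of $h$ and the schedule.

**Lemma 4.1 (Dependence on $h$).** *We have $h\,\Gamma_N'(h)=R_N(3,h,\psi_0)$. Moreover, $h\mapsto R_N(3,h,\psi_0)/N$ is Lipschitz on compact subsets of $(0,\infty)$, uniformly in $N$ and the schedule.*

*Proof.* In terms of $\tilde z=z/h$, (2.2) says that $\tilde z+s_\ell(w)$ is unchanged and that $s_\ell(w)=h\tilde z+g_k$ afterwards. This last equation is the only place where $h$ occurs. The $h$-derivative of the reference solution therefore solves the fast system with input $g_k=z_k^\circ/h$, which proves the identity. A second differentiation again gives a solution of the fast system, with an input that is bounded by Lemma 2.2. That lemma then bounds the second derivative of each $d_k^\circ$. ∎

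**Proposition 4.2 (Rare backtracks).** *There is $\delta\in(0,1)$, depending only on $K$, with the following property. Suppose that $\tau,h\le\delta$ and that a $(K,\tau)$-schedule satisfies*

$$B_N\le\delta N,\qquad|\Gamma_N(h)-\Gamma_N(1)|\le\delta N .$$

*Then $H_N(h)\ge\dfrac{\tau N}{4Kh}-O_h(1)$.*

*Proof.* Let $z_m$ be the value of $z^\circ$ just after the last operation (F2) of the $m$th visit to block $3$. *Excursion $m$* runs from that moment to the corresponding moment of the next visit, and it lasts at most $2K$ steps. All sums below are over the excursions completed in the first $N$ steps. Let $\nu\le N$ be their number.

Call excursion $m$ *regular* if its reduced order is $3,\,3+o_m,\,3+2o_m,\,3$ with $o_m=\pm1$. Put $\iota_m=0$ in this case. Otherwise put $\iota_m=1$ and $o_m=1$. Every irregular excursion contains a backtrack, and a backtrack separates consecutive regular excursions of opposite sign. Hence

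$$\sum\iota_m+\sum|o_{m+1}-o_m|=O(\delta N+1).\tag{4.1}$$

*Step 1: recursions.* By Lemma 2.2, (F3) changes $w^\circ$ by $O(\tau)$. On a regular excursion, Lemma 2.1 shows that the coordinate along the current side, after $r$ transitions, is

$$o_m/3+(-\tfrac12)^r(z_m-o_m/3)+O(\tau).$$

We use (2.2) for $r=3$, and we sum the values of $d$ for $r=0,1,2$. This gives, for every excursion,

$$z_{m+1}-z_m=\frac{h}{1+h}\Big[\tfrac98(o_m/3-z_m)+O(\iota_m+\tau)\Big],\tag{4.2}$$

$$\sum_{k\text{ in excursion }m}d_k^\circ=6+\tfrac98(o_mz_m-\tfrac13)+O(\iota_m+\tau).\tag{4.3}$$

*Step 2: $z_m$ follows the direction of the order.* For the reference solution with parameter $1$, (4.2) contracts $z_m-o_m/3$ by the factor $7/16$. Together with (4.1) and (4.3), this gives $\Gamma_N(1)=6\nu+O(\delta N+1)$.

Return to the parameter $h$. The hypothesis and (4.3) now give

$$\sum(o_mz_m-\tfrac13)=O(\delta N+1).$$

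Multiplying (4.2) by $z_m$ and telescoping $z_m^2/2$ gives

$$\sum z_m(z_m-o_m/3)=O(\delta N+1/h).$$

Since $(z_m-o_m/3)^2=z_m(z_m-o_m/3)-\frac13(o_mz_m-\frac13)$, the Cauchy–Schwarz inequality yields

$$\sum|z_m-o_m/3|=O(\mathcal E),\qquad\mathcal E:=\sqrt\delta N+\frac{1}{h\sqrt\delta}.\tag{4.4}$$

*Step 3: the response $H_N$.* Multiply the solution that defines $H_N$ by $h/\tau$. The result has input $p_k^z=h(\tau_k/\tau)z_k^\circ$, so it is $O(1)$ by Lemma 2.2. Let $v_m$ be its $z$-coordinate at the start of excursion $m$. Let $\kappa_m\in[0,2K]$ be the sum of $\tau_k/\tau$ over that excursion.

During the excursion, $z_k^\circ=z_m+O(h)$. The calculation of Step 1, now with $c=0$, gives

$$v_{m+1}-v_m=h\big[-\tfrac98v_m+\kappa_mz_m+O(\iota_m+\delta)\big],\qquad\frac h\tau H_N=\tfrac98\sum o_mv_m+O(\delta N+1).$$

Combining the first identity with (4.2), we obtain

$$z_{m+1}v_{m+1}-z_mv_m=h\big[\tfrac98v_m(o_m/3-z_m)-\tfrac98z_mv_m+\kappa_mz_m^2+O(\iota_m+\delta)\big].$$

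Sum this identity and use (4.4) to replace $z_m$ by $o_m/3$. The result is

$$\tfrac38\sum o_mv_m=\tfrac19\sum\kappa_m+O(\mathcal E).$$

Definition 1.1 gives $\sum\kappa_m\ge N/K-C$. Therefore

$$\frac h\tau H_N\ge\frac{N}{3K}-C\mathcal E.$$

Choose $\delta$ so that $C\sqrt\delta\le1/(12K)$. ∎

## 5 Divergence for every schedule

We now combine the two preceding sections.

*Proof of Theorem 1.2.* Take $\delta$ from Proposition 4.2 and apply Proposition 3.3 with this $\delta$. Put $\tau_0:=\min\{\delta,\tau_1,\tau_2\}$. For a given $\tau\le\tau_0$, define

$$h_*:=\min\Big\{\delta,\frac{\tau}{4K(C_1+1)}\Big\},\qquad\theta_*:=\frac{\delta}{2\log(1/h_*)} .$$

By Lemma 4.1, there is a finite set $\mathcal H\subset[h_*,1]$ such that, for every schedule and every $N$,

$$\max_{h\in\mathcal H}|R_N(3,h,\psi_0)|\le\theta_*N\quad\Longrightarrow\quad|\Gamma_N(h_*)-\Gamma_N(1)|\le\delta N.\tag{5.1}$$

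Indeed, for a fine enough set, the left side implies $|R_N(3,h,\psi_0)|\le2\theta_*N$ on all of $[h_*,1]$. It remains to integrate against $dh/h$.

By Lemma 2.2, the fast system is stable on the class of all $(K,\tau)$-schedules, for each $h$. Form the direct sum of the following instances of (2.1):

1. For each pair $(\ell,\psi)$ in Proposition 3.3, the instance from Proposition 2.3 with $h=\bar h$ and $\theta=\bar\theta/2$.
2. For each $h\in\mathcal H$ and each $\psi\in\{\psi_0,-\psi_0\}$, the instance from Proposition 2.3 with $\ell=3$ and $\theta=\theta_*/2$.
3. The instance from Proposition 2.4 with $h=h_*$.

Block $i$ of the direct sum consists of block $i$ of every instance. The direct sum satisfies Assumption 1, and Algorithm 1 acts separately on its summands.

Fix a schedule and $N\ge N_1$. We claim that some summand satisfies $\log\det X_N\ge c'N-C''$, with constants $c'>0$ and $C''$ that do not depend on the schedule or on $N$.

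- If $B_N\ge\delta N$, Propositions 3.3 and 2.3 give such a summand of the first type.
- If $|R_N(3,h,\psi_0)|>\theta_*N$ for some $h\in\mathcal H$, Proposition 2.3 gives one of the second type.
- Otherwise, (5.1) and Proposition 4.2 give $H_N(h_*)\ge(C_1+1)N-O_{h_*}(1)$. Proposition 2.4 then gives the claim for the third type.

There are finitely many summands, and $\|X_N\|^2\ge2\det X_N$. The entries of $X_N$ are fixed linear functions of $(u^N,\lambda^N)$, and the solution is zero. The theorem follows. ∎

**Remark 5.1.** The summand that is large may change with $N$. This is why the argument needs no stationarity, and why it applies to rules that change their behavior during a run.

## 6 Examples: undamped dual steps

In this section, we treat two standard rules for all $\tau\in(0,1]$, including the customary choice $\tau=1$. Both take one dual step at the end of each sweep. A *symmetric Gauss–Seidel* sweep is $1,2,\dots,n,n-1,\dots,2$. *Randomly permuted* sweeps are independent uniform permutations of the blocks.

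**Theorem 6.1 (Symmetric and randomly permuted sweeps).** *Let $n\ge3$, $\tau\in(0,1]$, and $\gamma>0$. For each of the two rules, there is an instance of (2.1) satisfying Assumption 1 on which Algorithm 1 diverges exponentially. For randomly permuted sweeps, this happens almost surely.*

*Proof.* Take $K=4n$ and $\ell=2$. Constants in this proof may depend on $\tau$.

*Stability.* First omit (F2). Let $w_m$ be the value of $w$ at the end of sweep $m$, before the dual step. The linear parts of the projections in a sweep compose to a map of norm at most $1/4$. The dual step replaces $(w_m,\mu)$ by

$$\big((1+\tau)w_m-\tau\mu,\ (1-\tau)\mu+\tau w_m\big).$$

Up to a multiple of the inputs, we therefore have $\|\mu\|_\infty\le\sup|w_m|$ and $\sup|w_m|\le\frac14(1+2\tau)\sup|w_m|$, where $|w_m|$ is the norm of $w_m$. Since $\frac14(1+2\tau)\le\frac34$, the system without (F2) is stable.

Operation (F2) sets $z=s_\ell(w)-g_k$ and adds an input of size $O(\|z\|_\infty/h)$ to $w$. Thus the full system is stable for all large $h$, with a bound independent of $h$.

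*The response.* Take $\psi$ equal to the identity on the range of $z^\circ$. Repeat the proof of Lemma 3.1, but keep (F3) in the line system. This gives

$$R_N=\frac3{2h}\Big[\sum_{k<N,\ i_k=2}\hat\sigma_k(\hat\pi_k-\hat\pi_{k^+})+O(N/h+1)\Big].\tag{6.1}$$

Here $k^+$ is the next update of block $2$. The number $\hat\sigma_k$ is $s_2(w)$ after (F1) in that line system with $c=1$. The number $\frac32\hat\pi_k$ is the sum of all later $d$ produced by adding $\zeta_2$ to $w$ at that moment. By Proposition 2.3, it suffices to show that the sum in (6.1) has a positive average, and then to take $h$ large.

*Symmetric sweeps.* The reduced order repeats $1,2,3,2$. Consider the periodic orbit of the line system without dual steps. It remains an orbit with dual steps if $\mu$ equals the value of $w$ at the end of a sweep. By stability, $\hat\sigma_k$ converges to the periodic values $\sigma_t$.

In the response to an impulse, the increments in (F3) sum to zero, because $\mu$ starts at zero and tends to zero. They all enter at the same point of the period, so their total effect on $\sum d$ is zero. Hence $\hat\pi_k=\pi_t$.

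Solving (3.1) at the two visits to block $2$ gives $(\sigma,\pi)=\pm(3/5,6/5)$. The average per sweep is therefore $72/25$.

*Randomly permuted sweeps.* A cyclic relabeling of blocks $1,2,3$ rotates the plane by $2\pi/3$ and preserves the law of the order. Thus $w$ has mean zero at the start of each sweep. For the same reason, a perturbation that remains at the end of a sweep has zero expected effect on later values of $d$.

Condition on the current sweep, and let $o=\pm1$ be the direction in which it traverses blocks $1,2,3$. Then $\hat\sigma_k$ is independent of $\hat\pi_k-\hat\pi_{k^+}$. According as block $2$ is first, second, or third among the three, Lemma 2.1 gives

$$(\mathbb E\hat\sigma_k,\mathbb E\hat\pi_k)=(0,o/2),\quad(o/2,o),\quad(o/4,0).$$

Also $\mathbb E\hat\pi_{k^+}=0$, because the direction of the next sweep is symmetric. The mean per sweep is thus $1/6$. Dependence on distant sweeps decays geometrically, so the ergodic theorem gives this average almost surely. ∎

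**Remark 6.2.** For $n=3$, each of these examples has ten variables and six constraints, and only $f_2$ is nonquadratic. The convergence results [13, 15] for symmetric sweeps require the repeated blocks to be quadratic. Theorem 6.1 shows that strong convexity and a Lipschitz gradient cannot replace this requirement.

## 7 Conclusion

We showed that, once the dual step is sufficiently damped, a single regular problem makes multi-block ADMM diverge under every order with a given bound on waiting times. The proof combines two fundamental inequalities for the growth of an area (Propositions 2.3 and 2.4), a martingale argument (Lemma 3.2), and an analysis of nearly cyclic orders (Proposition 4.2).

The threshold $\tau_0$ comes from a compactness argument and is not explicit. For $\tau_0<\tau\le1$, we proved divergence only for the two rules in Section 6. Whether one problem defeats every essentially cyclic rule in that range remains open.

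## Appendices

## A Proof of Lemma 2.2

First omit (F3), and consider only $(w,z)$. Let $z_m$ be the value of $z$ just after the last operation (F2) of the $m$th visit to $\ell$. At that moment, $w=z_m\zeta_\ell+O(J)$.

At least two transitions, and at most $K$ steps, occur before the next visit. By Lemma 2.1, that visit begins with

$$s_\ell(w)=\alpha_mz_m+O(J),\qquad|\alpha_m|\le\tfrac14 .$$

The visit itself lasts at most $K$ steps. By (2.2), and since $\|p^z\|_\infty\le hJ$,

$$(1+h)z_{m+1}=(1+h\alpha_m)z_m+O(hJ).$$

Hence

$$|z_{m+1}|\le\Big(1-\frac34\cdot\frac h{1+h}\Big)|z_m|+C\frac h{1+h}J .$$

The first visit leaves $z=O(J)$, so $|z_m|\le CJ$ for all $m$.

In (F2), the new $z$ is a convex combination of $z$ and $s_\ell(w)-g_k$, and the new $s_\ell(w)$ is $z^++g_k$. Each operation is thus bounded uniformly in $h$. It follows that $w$, $z$, and $d$ are $O(J)$ at all intermediate times.

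Now restore (F3), and work on a finite horizon. We have $\mu^+=(1-\tau_k)\mu+\tau_kw+p_k^\mu$. The product of the factors $1-\tau_k$ over any $K$ steps is at most $e^{-\tau}$. Hence

$$\|\mu\|_\infty\le\|w\|_\infty+C\|p^\mu\|_\infty/\tau .$$

Operation (F3) therefore adds to $w$ an input of norm at most $2\tau\|w\|_\infty+CJ$. The first part of the proof gives

$$\|w\|_\infty+\|z\|_\infty+\|d\|_\infty\le CJ+C\tau\|w\|_\infty.$$

For small $\tau$, the last term can be absorbed. The resulting bound does not depend on the horizon. ∎

## B Proofs from Section 2.3

In this appendix, constants may depend on all fixed parameters other than $a$ and $\varepsilon$, unless we say otherwise. They never depend on the schedule.

### B.1 Reduction to the fast system

Let $r:=\varepsilon x+\varepsilon^2q$, and let $+$ mark values after a block minimization. Suppose that $i=i_k\le3$. The optimality condition for $x_i$ in (2.1) is

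$$\xi_i^\top w^+=-c,\qquad c:=y-r^+-\varepsilon x_i^+-\mathbf 1_{\{i=\ell\}}\frac{3a\varepsilon}{h}\nabla_vG.\tag{B.1}$$

If $i=\ell$, the conditions for $z$ and $q$ are

$$s_\ell(w^+)=z^++g,\qquad g:=a\nabla_zG,\qquad q^+=y-r^+-\frac{3a}h\nabla_qG.\tag{B.2}$$

The gradients are evaluated at $(x_\ell^+,z^+,q^+)$. Moreover,

$$w^+=w-\xi_i(x_i^+-x_i)/\varepsilon-\zeta_\ell(z^+-z)/h .$$

These equations are (F1) and (F2), applied to each column, with $x^+=x+\varepsilon d$. The dual step is (F3), together with $y\leftarrow y-\tau_kr^+$. The individual variables $x_i$ are recovered from

$$x_i=\frac x3+\frac{2\varepsilon}3\,\xi_i^\top\Big(\mu-w-\frac{\zeta_\ell z}h\Big).\tag{B.3}$$

The function $G$ depends only on the inner products of $v,z,q$. As a function of these inner products, it is homogeneous of degree one and smooth away from zero. Its gradient therefore has the form

$$(\nabla_vG,\nabla_zG,\nabla_qG)^\top=E\,(v,z,q)^\top,\tag{B.4}$$

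where the three row vectors are stacked and $E$ is a bounded $3\times3$ matrix of *scalars*. The entry $E_{zv}$ is the product $\chi\psi$ in the definition of $G$. We take $E=0$ at the origin.

Along any run, the two columns of the state thus satisfy the same linear equations. We may consequently multiply these equations on the right by $X_k^{-1}$. For a variable $V$, write

$$VX_k^{-1}=(V^x,V^y),$$

and call these its $x$-part and its $y$-part. Let $Y_k$ be the stack of $w,\mu,z$ after $k$ steps.

**Lemma B.1 (Tracking).** *Suppose that the fast system is stable and that $a,\varepsilon$ are small. Then every $X_k$ is invertible, and*

$$Y_k^y=Y_k^\circ+O(a+\varepsilon),\qquad Y_k^x=O(a+\varepsilon).$$

*After each update of block $\ell$, we have $(q^x,q^y)=(0,1)+O(a+\varepsilon)$. Finally,*

$$X_{k+1}=(I+\varepsilon S_k)X_k,\qquad S_k=\begin{pmatrix}d_k^x&d_k^y\\-\tau_k(1+O(\varepsilon))&\ \tau_kO(\varepsilon)\end{pmatrix}.\tag{B.5}$$

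*Proof.* Let $\Lambda$ be $2$ plus a uniform bound on the reference solutions. Assume inductively that, up to time $k$, the matrices $X$ are invertible and the entries of $YX^{-1}$ and $qX^{-1}$ are at most $\Lambda$ in absolute value.

Multiply the equations of step $k$ by $X_k^{-1}$. By (B.1)–(B.4), the new values enter $c$, $g$, and the right side of the formula for $q^+$ only with a factor $O(a+\varepsilon)$. Thus they are $O(1)$. This gives (B.5), the invertibility of $X_{k+1}$, and the assertion about $q$. It also gives

$$(c^x,c^y)=(0,1)+O(\varepsilon),\qquad(g^x,g^y)=O(a).$$

Passing from $X_k^{-1}$ to $X_{k+1}^{-1}$ multiplies by $(I+\varepsilon S_k)^{-1}$. This is an additional input $p_k=O(\varepsilon)$.

The $y$-part therefore solves the fast system with inputs that differ from those of the reference solution by $O(a+\varepsilon)$. The $x$-part solves it with inputs $O(a+\varepsilon)$. Stability gives the two estimates for $Y$. Between updates of $\ell$, the entries of $qX^{-1}$ change by $O(\varepsilon)$ in each of at most $K$ steps. For small $a$ and $\varepsilon$, this closes the induction. ∎

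Once $a$ and $\varepsilon$ are small, $\|S_k\|$ is bounded independently of $\eta$. Also, (B.5) gives

$$\log\det X_N=\varepsilon\sum_{k<N}d_k^x+O(\varepsilon^2N).\tag{B.6}$$

### B.2 Proof of Proposition 2.3

We choose $\eta$ first, then $a$, and then $\varepsilon$. The constants $C_2,C_3,C_4$ below do not depend on these three parameters.

At an update of block $\ell$, (B.2)–(B.4) and Lemma B.1 give

$$g_k^x=\frac a3E_{zv}+O(a^2+\varepsilon).\tag{B.7}$$

The point at which $E$ is evaluated is

$$(x/3,\ z_k^\circ y,\ y)+O\big((a+\varepsilon)\|X_k\|\big).$$

Call step $k$ *exceptional* if $\|y\|\le C_2\eta\|X_k\|$. For $C_2$ large enough, we have $\chi=1$ at every other update of $\ell$, and hence

$$E_{zv}=\psi(z_k^\circ)+O(a+\varepsilon).\tag{B.8}$$

At exceptional steps, we use only $|E_{zv}|\le\|\psi\|_\infty$.

We next count the exceptional steps. Divide time into windows whose length is a small fixed multiple of $1/\varepsilon$. By (B.5), we can arrange that $\|X_k-X_{k'}\|\le\|X_{k'}\|/10$ for all $k,k'$ in one window.

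Suppose that a window contains an exceptional step $k'$, and let $x'$ be the first row of $X_{k'}$. For small $\eta$, we have $\|x'\|\ge0.99\|X_{k'}\|$. By (B.5), the quantity

$$\langle y,x'\rangle/\|x'\|^2$$

then decreases by at least $\varepsilon\tau_k/2$ at each step $k$ of the window. Thus it decreases by at least $\varepsilon\tau/2$ in every $K$ steps. At exceptional steps, its absolute value is at most $2C_2\eta$.

Each window therefore contains at most $K(8C_2\eta/(\varepsilon\tau)+1)$ exceptional steps. If $\varepsilon\le\eta$, then at most $C_3\eta(N+1/\varepsilon)$ of the first $N$ steps are exceptional.

The $x$-part solves the fast system with input (B.7) and with $c,p=O(\varepsilon)$. By (B.8) and the bound on $\sum|d_k|$ from Section 2.2,

$$\Big|\sum_{k<N}d_k^x-\frac a3R_N\Big|\le C_4a\eta(N+1/\varepsilon)+O\big((a^2+\varepsilon)N\big).$$

Take $\eta\le\theta/(6C_4)$. Then take $a$, and finally $\varepsilon/a$, small enough. Equation (B.6) gives the proposition. ∎

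### B.3 Proof of Proposition 2.4

Here $a=0$, so $g=0$. In this subsection, $O_K(\cdot)$ denotes bounds that depend only on $K$. They hold once $\varepsilon$ is small in terms of $h$ and $\tau$.

Lemma B.1 gives $Y_k^x=O(\varepsilon)$, $d_k^x=O(\varepsilon)$, and $Y_k^y=Y_k^\circ+O(\varepsilon)$. By (B.1) and (B.3),

$$c_k^x=-\tfrac43\varepsilon+O(\varepsilon^2).$$

The change from $X_k^{-1}$ to $X_{k+1}^{-1}$ gives the $x$-part the input

$$p_k=-\varepsilon\big((S_k)_{11}Y_{k+1}^x+(S_k)_{21}Y_{k+1}^y\big)=\varepsilon\tau_kY_{k+1}^\circ+O(\varepsilon^2).$$

Up to an error $O(\varepsilon)$, the sequence $Y_k^x/\varepsilon$ therefore solves the fast system with inputs $c_k=-4/3$ and $p_k=\tau_kY_{k+1}^\circ$.

The component $p_k^z=\tau_kz_k^\circ$ contributes $H_N(h)$ to $\sum_{k<N}d_k$. By Lemma 2.2, the remaining inputs contribute $O_K(1)$ to each $d_k$. Hence

$$\sum_{k<N}d_k^x=\varepsilon\big(H_N(h)+O_K(N)\big).$$

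Lemma 2.2 also gives $\|S_k\|=O_K(1)$ and $(S_k)_{22}=-\varepsilon\tau_k\big(d_k^y+(q^+)^y\big)=O_K(\varepsilon)$. The remainder in (B.6) is thus $O_K(\varepsilon^2N)$, which proves the proposition. ∎
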